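\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\heat}{\square}

\begin{document}

\title[A Short Proof of Local Curvature Estimates for KRF]{A Short Proof of the Local Curvature Estimates for Long-Time K\"ahler-Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fong and Y.~Zhang compared the curvatures of two K\"ahler-Ricci flows near an arbitrary fiber of the semi-ample fibration, and deduced that the singularity type on each fiber is independent of the initial metric. We give a short proof of their estimates, with the same exponents. The curvature is bounded directly from the equivalence of the metrics, by one test function and without a preliminary Calabi estimate. The same maximum principle lemma gives the other two estimates that are needed, and the exact blow-up rate near regular fibers follows as well.
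\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$ whose canonical bundle is semi-ample, with Kodaira dimension $0<\kappa<n$. For every initial K\"ahler metric $\omega_0$, the normalized K\"ahler-Ricci flow
\begin{equation}\label{nkrf}
\partial_t\omega=-\Ric(\omega)-\omega
\end{equation}
has a solution for all $t\ge0$. A pluricanonical system defines a fibration with connected fibers
\begin{equation}\label{fibration}
f:X\to X_{can}\subset\mathbb{CP}^N,
\end{equation}
and a multiple $\chi$ of the Fubini-Study form satisfies $f^*\chi\in2\pi c_1(K_X)$. Let $V$ consist of the singular points of $X_{can}$ and the critical values of $f$. The fiber $X_y=f^{-1}(y)$ is called singular if $y\in V$, and regular otherwise.

Song-Tian \cite{ST} proved that the scalar curvature stays bounded along \eqref{nkrf}. The full curvature need not: Tosatti-Y.G.~Zhang \cite{ToZ} showed that it blows up near every regular fiber which is not a finite quotient of a torus. Y.~Zhang \cite{Zh} proved that its boundedness on all of $X$ does not depend on $\omega_0$, and Wondo-Z.~Zhang \cite{WZ} extended this to nef $K_X$. The local problem was treated by Fong-Y.~Zhang \cite{FYZ}, in the following terms.

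\begin{defn}
A solution $\omega(t)$ is of \emph{type III on $X_y$} if $|\Rm(\omega(t))|_{\omega(t)}$ is bounded on $U\times[0,\infty)$ for some open set $U\supset X_y$. Otherwise it is of \emph{type IIb on $X_y$}.
\end{defn}

The purpose of this note is to give a simpler proof of their main estimate \cite[Theorem 1.3]{FYZ} and of its consequences. The estimate is as follows.

\begin{thm}\label{main}
Let $\omega(t)$ and $\tilde\omega(t)$ solve \eqref{nkrf} on $X$, and let $U$ be an open neighborhood of a fiber $X_y$, regular or singular. Suppose that $\tau,\sigma:[0,\infty)\to[1,\infty)$ are nondecreasing functions such that, on $U\times[0,\infty)$,
\begin{equation}\label{tau}
|\Rm(\tilde\omega(t))|_{\tilde\omega(t)}\le\tau(t)
\end{equation}
and
\begin{equation}\label{sigma}
\sigma(t)^{-1}\tilde\omega(t)\le\omega(t)\le\sigma(t)\tilde\omega(t).
\end{equation}
Then there are an open set $U'$ with $X_y\subset U'\subset\subset U$ and a constant $C$ such that
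\[
\sup_{U'}|\Rm(\omega(t))|_{\omega(t)}\le C\sigma(t)^4\tau(t)\qquad\text{for all }t\ge0.
\]
\end{thm}

The differentiability of $\tau$ and $\sigma$, assumed in \cite{FYZ}, is not needed. The next two statements are \cite[Theorems 1.4 and 1.6]{FYZ}.

\begin{thm}\label{rate}
Keep the setting of Theorem \ref{main}, but assume only \eqref{tau}. Then there are an open set $U'$ with $X_y\subset U'\subset\subset U$ and a constant $C$ such that, for all $t\ge0$,
\begin{itemize}
\item[(i)] $\sup_{U'}|\Rm(\omega(t))|_{\omega(t)}\le C\tau(t)$ if $X_y$ is regular;
\item[(ii)] $\sup_{U'}|\Rm(\omega(t))|_{\omega(t)}\le e^{C\tau(t)}$ for any fiber $X_y$.
\end{itemize}
\end{thm}

\begin{thm}\label{indep}
The set of $y\in X_{can}$ for which the flow \eqref{nkrf} is of type IIb on $X_y$ is the same for all initial K\"ahler metrics.
\end{thm}

We also recover the blow-up rate of \cite[Theorem 1.10]{FYZ}.

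\begin{thm}\label{exact}
Suppose that the regular fibers are not finite quotients of tori. Let $U\subset\subset X\setminus f^{-1}(V)$ be open and nonempty, let $\omega(t)$ solve \eqref{nkrf}, and let $t_0>0$. Then there is a constant $C$ such that
\[
C^{-1}e^t\le\sup_U|\Rm(\omega(t))|_{\omega(t)}\le Ce^t,
\]
the upper bound for $t\ge0$ and the lower bound for $t\ge t_0$. One can take $t_0=0$ unless $\omega_0$ is flat on $U$.
\end{thm}

\begin{rem}
In \cite{FYZ} the lower bound is stated for all $t\ge0$. The exception above is necessary, since any K\"ahler metric can be made flat on a small ball by cutting off the higher order terms of a local potential.
\end{rem}

The proof of Theorem \ref{main} in \cite{FYZ} follows the interior estimates of Sherman-Weinkove \cite{ShW}, as does the later local estimate of Chau-Lee \cite[Lemma 2.2]{CL}; see also \cite[Appendix A]{LZ} for a related result. That method has two stages. One first bounds the Calabi quantity $S$, the squared norm of the difference of the two connections. On a smaller set one then studies a quotient of the form $|\Rm|^2/(B-S)$, which can be formed only after $S$ has been bounded. In \cite{ShW,FYZ} the second stage involves balancing sixteen terms.

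Here no prior bound on $S$ is used. For a reference metric $\hat\omega\le\omega$, a cut-off function $\zeta$ and suitable constants $K,b$, we apply the maximum principle once, to
\begin{equation}\label{test}
\zeta^2\Big(\sqrt{|\Rm|^2+K^2}+bS\Big)\exp\Big(\frac{\tr_\omega\hat\omega}{4n}\Big).
\end{equation}
The evolution of $S$ contains the good term $-|\Rm|^2$, and the evolution of the trace contains a negative multiple of $S$. After taking the logarithm of \eqref{test}, these two terms together control the whole middle factor, and this absorbs the errors from the cut-off.

The ingredients have earlier sources. The sum $|\Rm|+bS$ is familiar from global estimates \cite{SW,Zh,WZ}, where it is used after $S$ has been bounded. The formula for $S$ goes back to Phong-\v Se\v sum-Sturm \cite{PSS}, and that for the trace to the Schwarz lemma \cite{Y}. Lemma \ref{mp} is a version of the classical Bernstein argument. The cut-off functions and the potential used in Section \ref{sect:equiv} are those of \cite{FYZ,Zh}. What we add is the observation that \eqref{test} yields the local estimate in one step. No result of \cite{FYZ} or \cite{ShW} is assumed. Theorem \ref{main} relies only on Song-Tian's Schwarz lemma and Hamilton's evolution inequalities, both stated below.

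Section \ref{sect:cutoff} contains the cut-off functions and the maximum principle lemma. We apply the lemma to Shi's estimate in Section \ref{sect:shi}, to Theorem \ref{main} in Section \ref{sect:curv}, and to the equivalence of metrics in Section \ref{sect:equiv}, where Theorems \ref{rate} and \ref{indep} are proved. Section \ref{sect:rate} proves Theorem \ref{exact}.

\section{Cut-off functions near fibers and a maximum principle}
\label{sect:cutoff}

We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $\heat=\partial_t-\Delta$. Unless marked otherwise, norms and covariant derivatives refer to $\omega(t)$. For a tensor $Z$ put $|DZ|^2=|\nabla Z|^2+|\overline\nabla Z|^2$. By Cauchy-Schwarz,
\begin{equation}\label{kato}
\big|\partial|Z|^2\big|^2\le2|Z|^2|DZ|^2.
\end{equation}
The curvature $\Rm$ is the tensor $R_{i\bar jp}{}^k=-\partial_{\bar j}\Gamma^k_{ip}$. A constant $C_n$ depends only on $n$. A constant $C$ may also depend on the flows and the open sets, but never on $t$ or on the final time $T$.

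Fix a volume form $\Omega$ with $\ddb\log\Omega=f^*\chi$. Every solution of \eqref{nkrf} can be written as
\[
\omega=e^{-t}\omega_0+(1-e^{-t})f^*\chi+\ddb\varphi,\qquad
\partial_t\varphi=\log\frac{e^{(n-\kappa)t}\omega^n}{\Omega}-\varphi,\qquad\varphi(0)=0.
\]
Song-Tian \cite[Lemma 2.1, Propositions 2.1 and 2.2]{ST} proved that on $X\times[0,\infty)$,
\begin{equation}\label{songtian}
\tr_\omega f^*\chi\le C,\qquad|\varphi|+|\partial_t\varphi|\le C.
\end{equation}

By an \emph{$L$-cut-off} on $U\times[0,T]$ we mean a nonzero smooth function $\zeta:U\to[0,1]$, with compact support and independent of time, such that $|\partial\zeta|^2+|\Delta\zeta|\le L$ for $0\le t\le T$.

\begin{lem}\label{cutoff}
Given an open set $U\supset X_y$, there are an open set $U'$ with $X_y\subset U'\subset\subset U$ and a function $\zeta$, equal to $1$ on $U'$, with the following property. For each solution of \eqref{nkrf} there is $L$ such that $\zeta$ is an $L$-cut-off on $U\times[0,T]$ for all $T$.
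\end{lem}

\begin{proof}
The compact set $f(X\setminus U)$ does not contain $y$. Choose a smooth $\psi:\mathbb{CP}^N\to[0,1]$ which equals $1$ near $y$ and whose support misses this set, and put $\zeta=\psi\circ f$. Both $\sqrt{-1}\partial\psi\wedge\bar\partial\psi$ and $\pm\ddb\psi$ are at most $C\chi$. Hence $|\partial\zeta|^2+|\Delta\zeta|\le C\tr_\omega f^*\chi\le C$ by \eqref{songtian}.
\end{proof}

The next lemma is our only use of the maximum principle.

\begin{lem}\label{mp}
Let $\zeta$ be an $L$-cut-off on $U\times[0,T]$. Let $F>0$ and $0\le h\le1$ be smooth functions on $U\times[0,T]$ such that
\begin{equation}\label{hyp}
\frac{\heat F}{F}+\heat h+2|\partial h|^2\le K-\varepsilon F
\end{equation}
for some constants $K,\varepsilon>0$. Then on $U\times[0,T]$,
\[
\zeta^2F\le e\cdot\max\Big\{\sup_{\supp\zeta}F(\cdot,0),\ \frac{K+10L}{\varepsilon}\Big\}.
\]
\end{lem}

\begin{proof}
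Consider a maximum point of $G=\zeta^2Fe^h$; there $\zeta>0$. If it lies at $t=0$ we are done. Otherwise, at this point $\heat\log G\ge0$ and $\partial\log F=-\partial h-2\partial\zeta/\zeta$, so that
\begin{align*}
0&\le\frac{\heat F}{F}+|\partial\log F|^2+\heat h-\frac{2\Delta\zeta}{\zeta}+\frac{2|\partial\zeta|^2}{\zeta^2}\\
&\le\frac{\heat F}{F}+\heat h+2|\partial h|^2+\frac{10L}{\zeta^2}
\ \le\ K-\varepsilon F+\frac{10L}{\zeta^2}.
\end{align*}
Thus $\max G\le e(K+10L)/\varepsilon$. Finally, $\zeta^2F\le G$.
\end{proof}

\section{Shi's derivative estimate near fibers}
\label{sect:shi}

Along \eqref{nkrf}, Hamilton's evolution equations \cite[Section 13]{Ha} (see also \cite{SW}) give
\begin{align}
\heat|\Rm|^2&\le-|D\Rm|^2+C_n(1+|\Rm|)|\Rm|^2,\label{ham0}\\
\heat|D\Rm|^2&\le C_n(1+|\Rm|)|D\Rm|^2.\label{ham1}
\end{align}
With Lemma \ref{mp} they imply the form of Shi's estimate \cite{Shi} that we need.

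\begin{prop}\label{shi}
Let $\omega(t)$ solve \eqref{nkrf} on $X$, and let $U'\subset\subset U$ be as in Lemma \ref{cutoff}. If $|\Rm|\le\tau$ on $U\times[0,T]$ for a number $\tau\ge1$, then $|D\Rm|\le C\tau^{3/2}$ on $U'\times[0,T]$, with $C$ independent of $\tau$ and $T$.
\end{prop}

\begin{proof}
Take $F=\tau+\tau^{-2}|D\Rm|^2$ and $h=|\Rm|^2/(8\tau^2)$. By \eqref{ham1}, \eqref{ham0} and \eqref{kato} respectively,
\[
\frac{\heat F}{F}\le C_n\tau,\qquad
\heat h\le C_n\tau-\frac{|D\Rm|^2}{8\tau^2},\qquad
2|\partial h|^2\le\frac{|D\Rm|^2}{16\tau^2}.
\]
So \eqref{hyp} holds with right side $C_n\tau-F/16$. Since $F(\cdot,0)\le C\tau$, Lemma \ref{mp} gives $F\le C\tau$ on $U'\times[0,T]$.
\end{proof}

\section{Curvature estimates in one step and proof of Theorem \ref{main}}
\label{sect:curv}

Let $\omega(t)$ solve \eqref{nkrf}, and let $\hat\omega(t)$ be any smooth family of K\"ahler metrics on an open set $U$, with connection $\hat\nabla$, Christoffel symbols $\hat\Gamma$ and curvature $\hat R=(\hat R_{i\bar jp}{}^k)$. Put
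\[
\Psi=\Gamma-\hat\Gamma,\qquad S=|\Psi|^2,\qquad\eta=\tr_\omega\hat\omega,\qquad
E=g^{i\bar j}g^{p\bar q}\hat g_{k\bar l}\Psi^k_{ip}\overline{\Psi^l_{jq}}.
\]
We first recall two standard computations, allowing $\hat\omega$ to depend on time.

\begin{lem}\label{evolution}
We have
\begin{gather}
\heat\eta=\eta+\tr_\omega\partial_t\hat\omega+g^{i\bar j}g^{p\bar q}\hat R_{i\bar jp}{}^k\hat g_{k\bar q}-E,\qquad|\partial\eta|^2\le\eta E,\label{trace}\\
\heat S\le S-|\Rm-\hat R|^2+C_n\big(|\partial_t\hat\Gamma|+|\hat\nabla\hat R|\big)\sqrt S+C_n|\hat R|S.\label{calabi}
\end{gather}
\end{lem}

\begin{proof}
The definitions give
\[
\nabla_i\hat g_{p\bar q}=-\Psi^k_{ip}\hat g_{k\bar q},\qquad
\nabla_{\bar j}\Psi^k_{ip}=\hat R_{i\bar jp}{}^k-R_{i\bar jp}{}^k.
\]
Hence $\partial_i\eta=-g^{p\bar q}\Psi^k_{ip}\hat g_{k\bar q}$, and $|\partial\eta|^2\le\eta E$ by Cauchy-Schwarz. Differentiating once more,
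\[
\Delta\eta=E+\langle\Ric,\hat\omega\rangle-g^{i\bar j}g^{p\bar q}\hat R_{i\bar jp}{}^k\hat g_{k\bar q}.
\]
Since $\partial_t\eta=\langle\Ric,\hat\omega\rangle+\eta+\tr_\omega\partial_t\hat\omega$, this proves \eqref{trace}.

Next, the flow equation and the second Bianchi identity give $\partial_t\Gamma^k_{ip}=-\nabla_iR_p{}^k=-g^{a\bar b}\nabla_aR_{i\bar bp}{}^k$. Therefore
\[
Z^k_{ip}:=(\partial_t-g^{a\bar b}\nabla_a\nabla_{\bar b})\Psi^k_{ip}
=-\partial_t\hat\Gamma^k_{ip}-g^{a\bar b}\nabla_a\hat R_{i\bar bp}{}^k.
\]
In $\heat|\Psi|^2$, the Ricci terms coming from $\partial_tg$ cancel those coming from the commutator of $\nabla_a$ and $\nabla_{\bar b}$, and the term $-\omega$ in \eqref{nkrf} contributes $S$. Thus
\[
\heat S=S-|\nabla\Psi|^2-|\overline\nabla\Psi|^2+2\operatorname{Re}\langle Z,\Psi\rangle.
\]
Now \eqref{calabi} follows from $|\overline\nabla\Psi|=|\Rm-\hat R|$ and $|\nabla\hat R|\le|\hat\nabla\hat R|+C_n|\Psi||\hat R|$.
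\end{proof}

The following estimate is the heart of the paper. All norms in it are taken with respect to $\omega(t)$.

\begin{prop}\label{key}
Let $\zeta$ be an $L$-cut-off on $U\times[0,T]$. Suppose that for some constants $\beta,K\ge1$ we have, on $U\times[0,T]$,
\begin{equation}\label{reference}
\hat\omega\le\omega\le\beta\hat\omega,\qquad\partial_t\hat\omega\le K\hat\omega,\qquad
|\hat R|\le K,\qquad|\partial_t\hat\Gamma|+|\hat\nabla\hat R|\le K^{3/2}.
\end{equation}
Then, with $M=\sup_{\supp\zeta}(|\Rm|+S)|_{t=0}$,
\[
\zeta^2|\Rm|\le C_n\big(\beta(K+L)+M\big)\qquad\text{on }U\times[0,T].
\]
\end{prop}

\begin{proof}
Let $\rho=(|\Rm|^2+K^2)^{1/2}$. By \eqref{kato} we have $2|\partial\rho|^2\le|D\Rm|^2$. So \eqref{ham0} and $\rho\ge1$ give
\[
\heat\rho=\frac{\heat|\Rm|^2+2|\partial\rho|^2}{2\rho}\le c\rho^2
\]
for some $c=c(n)>0$. Since $|\Rm-\hat R|^2\ge\frac12|\Rm|^2-K^2$, \eqref{calabi} gives
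\[
\heat S\le-\tfrac12\rho^2+C_nK(K+S).
\]
Set $b=2(c+1)$ and $F=\rho+bS$. As $K+S\le F$, we obtain
\begin{equation}\label{F}
\frac{\heat F}{F}\le C_nK-\frac{\rho^2}{F}.
\end{equation}

By \eqref{reference} we have $\eta\le n$ and $E\ge S/\beta$, and \eqref{trace} yields $\heat\eta\le C_nK-E$ and $|\partial\eta|^2\le nE$. So $h=\eta/(4n)$ takes values in $[0,1]$ and satisfies
\begin{equation}\label{h}
\heat h+2|\partial h|^2\le C_nK-\frac{E}{4n}+\frac{E}{8n}\le C_nK-\frac{S}{8n\beta}.
\end{equation}

Let $\varepsilon=1/(16nb\beta)\le1$. Since $\rho^2\ge(\rho-bS)F$, the good terms in \eqref{F} and \eqref{h} satisfy
\[
\frac{\rho^2}{F}+\frac{S}{8n\beta}\ge\varepsilon(\rho-bS)+2\varepsilon bS=\varepsilon F.
\]
Thus the sum of \eqref{F} and \eqref{h} is \eqref{hyp}, with right side $C_nK-\varepsilon F$. We have $|\Rm|\le F$, and $F(\cdot,0)\le K+bM$ on $\supp\zeta$, so Lemma \ref{mp} finishes the proof.
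\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{cutoff} twice to get $X_y\subset U'\subset\subset U_1\subset\subset U$. Fix $T>0$ and write $\tau=\tau(T)$, $\sigma=\sigma(T)$. By monotonicity, \eqref{tau} and \eqref{sigma} hold on $[0,T]$ with these constants. Proposition \ref{shi}, applied to $\tilde\omega$, gives $|\tilde\nabla\Rm(\tilde\omega)|_{\tilde\omega}\le C\tau^{3/2}$ on $U_1\times[0,T]$.

Take $\hat\omega=\sigma^{-1}\tilde\omega$ and $\beta=\sigma^2$. Then $\hat\omega\le\omega\le\beta\hat\omega$ and $\partial_t\hat\omega\le C_n\tau\hat\omega$. Scaling does not change the connection, so $\hat R=\Rm(\tilde\omega)$ and $\partial_t\hat\Gamma^k_{ip}=-\tilde\nabla_i\tilde R_p{}^k$. Passing from the $\tilde\omega$-norm to the $\omega$-norm costs a factor of at most $\sigma^{1/2}$ for each index. Hence on $U_1\times[0,T]$,
\[
|\hat R|\le\sigma^2\tau,\qquad|\partial_t\hat\Gamma|+|\hat\nabla\hat R|\le C\sigma^{5/2}\tau^{3/2},
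\]
and \eqref{reference} holds with $K=C\sigma^2\tau$. Neither $L$ nor $M$ depends on $T$. Proposition \ref{key} now gives $|\Rm(\omega)|\le C\sigma^4\tau$ on $U'\times[0,T]$. As $T$ is arbitrary, the theorem follows.
\end{proof}

\section{Equivalence of metrics, and proofs of Theorems \ref{rate} and \ref{indep}}
\label{sect:equiv}

A third application of Lemma \ref{mp} gives \cite[Proposition 6.1]{FYZ}.

\begin{prop}\label{equiv}
Under the assumptions of Theorem \ref{rate}, with $U'$ as in Lemma \ref{cutoff},
\[
e^{-C\tau(t)}\tilde\omega(t)\le\omega(t)\le e^{C\tau(t)}\tilde\omega(t)\qquad\text{on }U'\times[0,\infty).
\]
\end{prop}

\begin{proof}
Fix $T>0$, write $\tau=\tau(T)$, and work on $U\times[0,T]$. Let $\eta=\tr_\omega\tilde\omega$. With $\hat\omega=\tilde\omega$, the first two terms on the right of the formula for $\heat\eta$ in \eqref{trace} add up to $-\tr_\omega\Ric(\tilde\omega)$. So for some $c=c(n)\ge1$,
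\[
\heat\log\eta=\frac{\heat\eta}{\eta}+\frac{|\partial\eta|^2}{\eta^2}\le c\tau(1+\eta).
\]
Choose $a\ge1$ with $\tilde\omega_0\le a\omega_0$, and put $u=\tilde\varphi-a\varphi$, where $\tilde\varphi$ and $\varphi$ are the potentials of the two flows. Then
\[
\ddb u=\tilde\omega-a\omega+e^{-t}(a\omega_0-\tilde\omega_0)+(a-1)(1-e^{-t})f^*\chi\ge\tilde\omega-a\omega.
\]
By \eqref{songtian}, $|u|\le C$ and $\heat u\le C-\eta$.

Let $F=\eta^{1/(2c\tau)}e^u$. The exponent is at most $1$, so $F\le C(1+\eta)$ and
\[
\frac{\heat F}{F}\le\heat\log F\le C-\frac\eta2\le C-C^{-1}F.
\]
Lemma \ref{mp} with $h=0$ gives $F\le C$, and hence $\eta\le e^{C\tau}$, on $U'\times[0,T]$. This bounds the eigenvalues of $\tilde\omega$ with respect to $\omega$ from above. Their product is $\tilde\omega^n/\omega^n=\exp(\partial_t\tilde\varphi+\tilde\varphi-\partial_t\varphi-\varphi)$, which is at least $C^{-1}$ by \eqref{songtian}. So each of them is also at least $e^{-C\tau}$.
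\end{proof}

For regular fibers we use, as in \cite{FYZ}, the following theorem of Fong-Z.~Zhang \cite[Theorem 1.1 and Section 6]{FZ}. For any solution of \eqref{nkrf} and any compact subset of $X\setminus f^{-1}(V)$, there is $C$ such that on this subset, for all $t\ge0$,
\begin{equation}\label{collapse}
C^{-1}(f^*\chi+e^{-t}\omega_0)\le\omega(t)\le C(f^*\chi+e^{-t}\omega_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
For (i), by \eqref{collapse} the two flows are uniformly equivalent near $X_y$, so Theorem \ref{main} applies with $\sigma$ constant. For (ii), by Proposition \ref{equiv} it applies on a smaller neighborhood with $\sigma=e^{C\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
If one solution is of type III on $X_y$, then Theorem \ref{rate}(ii) with $\tau$ constant shows that every solution is.
\end{proof}

\section{The blow-up rate near regular fibers}
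\label{sect:rate}

\begin{proof}[Proof of Theorem \ref{exact}]
We begin with the upper bound. Cover $\overline U$ by finitely many sets $B'\subset\subset B\subset\subset X\setminus f^{-1}(V)$, where $B'$ and $B$ are relatively compact balls of a chart in which $f$ is the projection $\mathbb C^\kappa\times\mathbb C^{n-\kappa}\to\mathbb C^\kappa$. As in \cite{TWY,FYZ}, we compare $\omega$ with the flat metrics
\[
\hat\omega(t)=\delta\big(\omega_{\mathbb C^\kappa}+e^{-t}\omega_{\mathbb C^{n-\kappa}}\big).
\]
By \eqref{collapse}, $\hat\omega\le\omega\le\beta\hat\omega$ on $B\times[0,\infty)$ for suitable constants $\delta>0$ and $\beta\ge1$. Since $\hat\Gamma=0$ and $\partial_t\hat\omega\le0$, \eqref{reference} holds with $K=1$. A fixed bump function on $B$, equal to $1$ on $B'$, is a $Ce^T$-cut-off on $B\times[0,T]$. Proposition \ref{key} gives $|\Rm|\le Ce^T$ on $B'\times[0,T]$.

The lower bound is due in essence to Tosatti-Y.G.~Zhang \cite{ToZ}. We use their theorem that on a regular fiber $X_y$, the metrics $e^t\omega(t)|_{X_y}$ converge smoothly to a Ricci-flat K\"ahler metric $\omega_y$. We also use Bando's theorem \cite{Ba} that a Ricci flow on a compact manifold is real analytic in normal coordinates at each positive time. The latter applies in particular to $\omega_y$.

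Choose $X_y$ meeting $U$. Since $X_y$ is not a finite quotient of a torus, $\omega_y$ is not flat. By analyticity, its curvature is nonzero at some $x\in U\cap X_y$. Its Ricci curvature vanishes, so some bisectional curvature of $\omega_y$ at $x$ is positive. For large $t$, the corresponding bisectional curvature of $\omega(t)|_{X_y}$ is then at least $C^{-1}e^t$. By the Gauss equation, so is that of $\omega(t)$.

For bounded times, note that $\sup_U|\Rm(\omega(t))|$ is continuous in $t$. If it vanished at some $t>0$, then $\omega(t)$ would be flat on $X$ by analyticity, which is impossible since $2\pi c_1(K_X)=[f^*\chi]\ne0$. At $t=0$ it vanishes only if $\omega_0$ is flat on $U$.
\end{proof}

\end{document}
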